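\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{exs}{Examples}

\title[Taut homogeneous submanifolds]
{An algebraic characterization of taut homogeneous submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an orbit of an arbitrary representation of a compact
connected Lie group is taut if and only if a single linear function on
its normal space is integral over the invariant polynomials.
Equivalently, the complexified orbit is transverse to infinity.
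\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to prove the following criterion.

\begin{thm}\label{thm:main}
Let a compact connected Lie group $K$ act orthogonally on a Euclidean
space $V$. Let $M=Kv$ be the orbit of a unit vector, and let $\nu$ be its
normal space at $v$. The following assertions are equivalent:
\begin{enumerate}
\item $M$ is taut.
\item The support function $\sigma(p)=\max_{k\in K}(p,kv)$ satisfies a
monic equation
\[ \sigma^d+a_1\sigma^{d-1}+\cdots+a_d=0,\qquad a_j\in\R[V]. \]
\item The linear function $\xi\mapsto(v,\xi)$ on $\nu$ is integral over
the ring $\R[V]^K|_\nu$ of restricted invariants.
\item The affine tangent spaces of the complex orbit
$K_{\CC}v\subset V_{\CC}$ stay within a bounded distance of the origin.
\end{enumerate}
If they hold, the least possible degree in~(b) is $\dim H_*(M;\Z_2)$, and
every affine tangent space in~(d) meets the closed unit ball of the real
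space~$V$.
\end{thm}

A compact submanifold of $V$ is \emph{taut}~\cite{CW} if each of its
nondegenerate squared distance functions has exactly as many critical
points as its $\Z_2$-homology requires. A representation is taut if all
of its orbits are. The basic examples are the isotropy representations of
symmetric spaces, by the theorem of Bott and Samelson~\cite{BS}.
Gorodski and Thorbergsson~\cite{GT3} showed that, up to orbit equivalence,
there are just three further families of taut irreducible representations.
Gorodski~\cite{G1} then determined the taut reducible representations of
simple groups. As explained in~\cite{G2}, these classifications were steps
towards the problem of determining all taut homogeneous submanifolds.
They proceed case by case, and their tools, such as passage to slice
representations, use the tautness of the other orbits.
Theorem~\ref{thm:main} assumes nothing about the group, the representation
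or the other orbits. It replaces a homological condition on all distance
functions by one relation of integral dependence. We do not obtain a list
of all taut orbits.

For general submanifolds, Wiesendorf proved that tautness is equivalent to
the Morse-Bott property of all distance functions~\cite{W1}, and recently
that it is equivalent to the Dupin condition~\cite{W2}; we use the first
of these results. Chi~\cite{Chi} proved that taut submanifolds are
algebraic. Condition~(d) comes from another subject. Grinberg calls it
\emph{transversality to infinity}; it is the hypothesis behind his
generalization of Springer theory, and he verified it for the general
fibers of the quotient map of a polar representation~\cite{Gr}.
Complex critical points of distance functions are studied
in~\cite{DHOST}, for polar representations in~\cite{BD}, and monic
equations for the distance appear in~\cite{OS}. Homogeneity is essential
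in Theorem~\ref{thm:main}. The curve cut on the $2$-sphere by a general
quadric is transverse to infinity, but its components are not circles,
so they are not taut.

For representations, the criterion takes the following form.

\begin{thm}\label{thm:rep}
The representation of $K$ on $V$ is taut if and only if the function
$(p,v)\mapsto\max_{k\in K}(p,kv)$ is integral over $\R[V\times V]$.
\end{thm}

The classical examples are singled out by asking that more functions be
integral. Write $A_\xi$ for the shape operator of $M$ in the direction
$\xi$. Recall that $M$ has \emph{constant principal curvatures} if the
eigenvalues of $A_\xi$ are unchanged by parallel transport of~$\xi$.

\begin{thm}\label{thm:polar}
In the situation of Theorem~\ref{thm:main}, put $R=\R[V]^K|_\nu$.
\begin{enumerate}
\item $M$ has constant principal curvatures if and only if $(v,\xi)$ and
all the functions $\tr A_\xi^j$ are integral over $R$.
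\item Suppose $M$ is a principal orbit. The representation is polar if and
only if every linear function on $\nu$ is integral over $R$.
\end{enumerate}
\end{thm}

Part~(b) is a converse to the Chevalley restriction theorem.

To deduce tautness from integrality, we maximize the imaginary part of a
complex critical value. A positive maximum would produce a nonreal
critical point of the norm on the complex orbit, and the theorem of Kempf
and Ness forbids this. For the converse, we show that the critical values
of a taut orbit branch only along hypersurfaces with isotropic normals.
Their power sums then continue analytically as far as harmonic functions
do, and an induction on critical manifolds shows that they are polynomials.

\section{Preliminary material}

We write $(\cdot,\cdot)$ for the inner product and its complex bilinear
extension, and $|\cdot|$ for the Hermitian norm. Normal vectors are always
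taken with respect to the bilinear form. A complex algebraic hypersurface
is \emph{null} if its normal vectors $n$ at smooth points satisfy
$(n,n)=0$. We put $h_p(x)=(p,x)$ and $\beta(M)=\dim H_*(M;\Z_2)$.

On a sphere centered at the origin, the squared distance from $p$ is a
constant minus $2h_p$, so we work with height functions. We call $p$
\emph{focal} for $M$ if $h_p|M$ is not a Morse function. Critical
manifolds are understood to be connected.

\begin{thm}[\cite{Oz}; {\cite[Theorems~A and~B]{W1}}]\label{thm:ow}
A compact connected submanifold $M$ of the unit sphere is taut if and only
if every $h_p|M$ is a Morse-Bott function. In this case
$\sum_C\beta(C)=\beta(M)$ for every $p$, where $C$ runs over the critical
manifolds of $h_p|M$.
\end{thm}

Let $X=K_{\CC}v$. It is a smooth irreducible variety in the quadric
$(z,z)=1$, in which $M$ is Zariski dense. The bilinear form is
nondegenerate on its tangent spaces, since they are translates of
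$T_vM\otimes\CC$. As $(\mathfrak kv,v)=0$, the theorem of Kempf and Ness
gives:

\begin{thm}[\cite{KN}]\label{thm:kn}
$X$ is closed in $V_{\CC}$. If $z\in X$ and $\bar z$ is normal to $X$ at
$z$, that is, if $z$ is a critical point of the Hermitian norm on $X$,
then $z\in M$.
\end{thm}

We need the complex normal bundle both for $M$ and for its critical
manifolds. Let $C$ be a compact connected semialgebraic analytic
submanifold of a sphere centered at the origin of a Euclidean space $U$.
Its Zariski closure $\tilde C\subset U_{\CC}$ is irreducible of dimension
$\dim C$. Choose a dense Zariski open set $C^\circ\subset\tilde C$ of
smooth points with nondegenerate tangent spaces, and put
\begin{gather*}
N=\{(z,\xi)\in C^\circ\times U_{\CC}:\xi\perp T_zC^\circ\},\\
\pi:N\to U_{\CC},\quad\pi(z,\xi)=\xi,\qquad\quad
\lambda:N\to\CC,\quad\lambda(z,\xi)=h_\xi(z).
\end{gather*}
The variety $N$ is smooth and irreducible of dimension $\dim U$. The fiber
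of $\pi$ over $\xi$ is the critical set of $h_\xi$, the function $\lambda$
gives the critical values, and
\begin{equation}\label{eq:grad}
d\lambda=(z,d\xi).
\end{equation}
The Hessian of $h_\xi$ at $z$ is $A_\xi$. The vector $z$ is normal, and
$A_{\xi+\tau z}=A_\xi-\tau$. Thus $\pi$ is a local isomorphism exactly off
the hypersurface $D=\{\det A_\xi=0\}$. Let $Y$ be the normalization of
$U_{\CC}$ in the function field of $N$. We denote the finite map
$Y\to U_{\CC}$ by $\pi$ as well, and regard $z$ as a rational map on $Y$.

\begin{lem}\label{lem:normal}
\begin{enumerate}
\item The points $(z,\xi)$ with $z\in C$ and $\xi\in U$ are Zariski dense
in every irreducible component of $D$.
\item If $z$ has a pole along a prime divisor $B\subset Y$, then its
leading coefficient at a general point of $B$ is normal to $\pi(B)$.
Moreover, $\pi(B)$ is null.
\end{enumerate}
\end{lem}

\Pf (a) Let $N_0=\{\lambda=0\}$. Adding $\tau z$ to $\xi$ identifies
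$N_0\times\CC$ with $N$, and $D$ is given by $\det(A_\xi-\tau)=0$. Hence
each component of $D$ is finite and surjective over $N_0$. Real points
are dense in $N_0$, and over them all roots $\tau$ are real.

(b) Near a general point of $B$, choose coordinates $(\varphi,y)$ on
$U_{\CC}$ and $(s,y)$ on $Y$ with $B=\{s=0\}$ and $\varphi=s^e$. Write
$\lambda=\sum\lambda_j(y)s^j$. By~(\ref{eq:grad}),
\[ z=\frac{\partial\lambda}{\partial\varphi}\nabla\varphi
   +\sum_i\frac{\partial\lambda}{\partial y_i}\nabla y_i. \]
Let $j$ be the least nonzero index with $\lambda_j\not\equiv0$. Since $z$
has a pole, $j$ exists and $j<e$. The first term has order exactly $j-e$
in $s$, and the others have order at least $\min(j,0)>j-e$. So the leading
coefficient is a multiple of $\nabla\varphi$. It is isotropic because
$(z,z)$ is constant. \EPf

\medskip

The next lemma is a special case of a standard fact on limits of tangent
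spaces.

\begin{lem}\label{lem:cone}
Suppose the tangent cone of a complex algebraic hypersurface $Z$ at $a$
contains a hyperplane $\Pi$. Then $\Pi$ is a limit of tangent hyperplanes
of $Z$ at points tending to $a$. These points can be taken in any dense
open set of smooth points.
\end{lem}

\Pf Choose affine coordinates $(w,w')$ centered at $a$ so that
$\Pi=\{w=0\}$ and the reduced equation $f$ of $Z$ is monic in $w$. The
lowest homogeneous part of $f$ is $w^kg$, with $k\geq1$ and
$g(0,w')\not\equiv0$. Choose a small ball of values of $w'$ on whose
closure neither $g(0,w')$ nor the lowest homogeneous part of the
discriminant of $f$ vanishes. For small $\epsilon>0$, the equation
$f(\epsilon w,\epsilon w')=0$ has $k$ simple roots $w$ near $0$ over this
ball. They are holomorphic in $w'$ and tend uniformly to zero with
$\epsilon$. Their derivatives therefore tend to zero, which proves the
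first assertion. The second follows by continuity. \EPf

\medskip

Fix a null hypersurface $\Delta\subset V_{\CC}$, possibly empty. Call a
holomorphic function on a connected open set \emph{admissible} if its germ
at a point outside $\Delta$ continues analytically along every path in
$V_{\CC}\setminus\Delta$. This does not depend on the point. The following
proposition and its proof are modeled on Zerner's continuation theorem
for solutions of differential equations~\cite{Z}; the conclusion is
classical for harmonic functions.

\begin{prop}\label{prop:hull}
Let $f$ be real analytic on the ball $\{x\in V:|x-a|<r\}$, and suppose its
complexification is admissible. Then $f$ extends holomorphically to
\[ \{\xi\in V_{\CC}:|\re\xi-a|+|\im\xi|<r\}. \]
\end{prop}

\Pf We first make a local observation. Let $f$ be admissible on a convex
open set $\Omega$, and let $\xi_0$ be a smooth boundary point whose complex
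tangent hyperplane $\Pi$ has a nonisotropic normal. We claim that $f$
extends across $\xi_0$. This is clear if $\xi_0\notin\Delta$. Otherwise,
Lemma~\ref{lem:cone} gives a line in $\Pi$ which is not in the tangent cone
of $\Delta$. Take it as the $w$-axis of coordinates $(w,w')$ centered at
$\xi_0$. For suitable $L,\eta>0$, the set
\[ \Sigma=\{L|w'|<|w|<\eta\} \]
misses $\Delta$. Let $(0,n)$ point into $\Omega$, with $|n|=1$. For small
$\epsilon>0$ the disc $\{w'=\epsilon n,\ |w|\leq2L\epsilon\}$ lies in
$\Omega$, and its boundary generates $\pi_1(\Sigma)$. Hence $f$ continues
from this boundary to a single-valued function on $\Sigma$. The Cauchy
integral of that function over $|w|=\eta/2$ is holomorphic on
$\{|w|<\eta/2,\ L|w'|<\eta/2\}$. It equals $f$ near the small disc, and
so, by convexity, on the whole intersection with $\Omega$. This proves the
claim.

Now take $a=0$. Decreasing $r$, we may assume that $f$ is holomorphic near
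the closed real ball. For $\delta>0$ and $0<\tau\leq1$ put
\[ \psi(x)=\sqrt{r^2+\delta^2}-\sqrt{|x|^2+\delta^2},\qquad
   \Omega_\tau=\{x+iy:|y|<\tau\psi(x)\}. \]
These sets are convex, and $f$ is defined on $\Omega_\tau$ for small
$\tau$. Boundary points with $y=0$ lie in the closed real ball. At the
other boundary points, the complex tangent hyperplane has normal
$\tau\nabla\psi+iy/|y|$, which is nonisotropic since $|\nabla\psi|<1$.
So if $f$ extends to $\Omega_\tau$, it extends across every boundary point.
The local extensions to balls centered at these points agree, by convexity.
The set of such $\tau$ is therefore open and closed in $(0,1]$. Take
$\tau=1$ and let $\delta\to0$. \EPf

\section{The characterization}

Unless otherwise stated, $N$, $D$ and $Y$ now refer to $C=M$ and
$C^\circ=X$. Then $N$ is closed in $V_{\CC}\times V_{\CC}$. Let $P(t,\xi)$
be the monic minimal polynomial of $\lambda$ over the field of rational
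functions on $V_{\CC}$. By uniqueness, $P$ is real, $K$-invariant and
homogeneous in $(t,\xi)$. The function $\lambda$ is integral over
$\CC[V_{\CC}]$ if and only if
\begin{equation}\label{eq:int}
\mbox{the coefficients of $P$ are polynomials.}
\end{equation}
We show that each assertion of Theorem~\ref{thm:main} is equivalent
to~(\ref{eq:int}).

\subsection{The algebraic conditions}

Every value $\sigma(p)$ is a critical value of $h_p$, so~(\ref{eq:int})
implies~(b). Conversely, $v$ is the unique maximum of $h_v|M$ and is
nondegenerate. Hence, for real $p$ near $v$, the value $\sigma(p)$ is that
of $\lambda$ on the sheet of $\pi$ through $(v,v)$. As $N$ is irreducible,
a polynomial equation for $\sigma$ holds for $\lambda$ on all of $N$.

Restricting $P(\lambda,\xi)=0$ to $z=v$ gives~(c). Conversely, an equation
as in~(c) holds on $\{v\}\times\nu_{\CC}$. By invariance it holds on
$N=K_{\CC}\cdot(\{v\}\times\nu_{\CC})$.

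The distance from the origin to $z+T_zX$ is the maximum of
$|\lambda(z,\xi)|$ over the unit normal vectors at $z$. So~(d) says that
$|\lambda|\leq L|\xi|$ on $N$ for some constant $L$. This follows
from~(\ref{eq:int}) by homogeneity. Conversely, for general $\xi$ all roots
of $P(\cdot,\xi)$ are values of $\lambda$. The bound then makes the
coefficients of $P$ locally bounded rational functions, hence polynomials.

\subsection{Integrality implies tautness}

Assume~(\ref{eq:int}). The key point is the following inequality.

\begin{prop}\label{prop:ineq}
We have $|\im\lambda|\leq|\im\xi|$ on $N$.
\end{prop}

\Pf The map $(\lambda,\pi)$ from $N$ to the cone
$Z=\{P=0\}\subset\CC\times V_{\CC}$ is dominant. Since $P$ is monic,
$Z\cap\{|\xi|=1\}$ is compact. Let $\epsilon$ be the maximum of
$(\im t)^2-|\im\xi|^2$ on this set, attained at $a=(t_0,p+iq)$. Suppose
that $\epsilon>0$, and put $s=\im t_0$, so that $s^2=\epsilon+|q|^2$.
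The function
\[ \rho=\epsilon|\re\xi|^2+(1+\epsilon)|\im\xi|^2-(\im t)^2 \]
is nonnegative on $Z$ and vanishes at $a$. Its differential there is
\[ d\rho=2s\,\im\bigl((z,d\xi)-dt\bigr),\qquad\mbox{where}\quad
   z=\frac{(1+\epsilon)q+i\epsilon p}{s}. \]
The tangent cone of $Z$ at $a$ is a complex cone of codimension one in the
half-space $d\rho\geq0$. It must therefore be the hyperplane $dt=(z,d\xi)$.

By~(\ref{eq:grad}), the tangent hyperplane of $Z$ at the image of a general
point $(z',\xi')\in N$ is $dt=(z',d\xi)$. Lemma~\ref{lem:cone} thus provides
points of $N$ converging to $(z,p+iq)$, along which $\lambda$ tends to
$t_0$. Since $N$ is closed, $z$ lies on $X$, the vector $p+iq$ is normal to
$X$ at $z$, and $t_0=h_{p+iq}(z)$.

The normal space at $z$ also contains $sz=i\epsilon p+(1+\epsilon)q$.
The matrix of coefficients of these two vectors with respect to $p$ and
$q$ has determinant $1+2\epsilon\neq0$. So the normal space contains $p$
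and $q$, and hence $\bar z$. By Theorem~\ref{thm:kn}, $z$ is a real unit
vector. But then $|s|=|(z,q)|\leq|q|$, a contradiction. \EPf

\medskip

Fix $z\in X$. By the proposition, $\im\xi\mapsto\im h_\xi(z)$ is a well
defined functional of norm at most one on the imaginary parts of the
normal vectors at $z$. Represent it by $b\in V$ with $|b|\leq1$. Then
$\im(z-b,\xi)=0$ on the whole complex normal space, so $b\in z+T_zX$.
This is the last assertion of Theorem~\ref{thm:main}.

The proposition also shows that
\begin{equation}\label{eq:real}
\mbox{for $p\in V$, every nondegenerate critical point of $h_p|X$ is real.}
\end{equation}
Indeed, on the sheet of $\pi$ through such a point, $\lambda$ is real over
$V$. Its gradient is then real, and by~(\ref{eq:grad}) the gradient is the
critical point.

In view of Theorem~\ref{thm:ow}, the next proposition proves that $M$ is
taut.

\begin{prop}
Every height function on $M$ is a Morse-Bott function.
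\end{prop}

\Pf Let $x_0$ be a degenerate critical point of $h_p|M$. There are analytic
coordinates $(u,w)$ centered at $x_0$ in which
\[ h_p=h_p(x_0)+f(u)+Q(w), \]
where $Q$ is a nondegenerate quadratic form, $f$ vanishes to order at least
three, and the vectors $\partial/\partial u_i$ are orthonormal at $x_0$.
They extend to holomorphic coordinates on $X$. We must show that $f=0$.

Otherwise, let $f_k$ be the lowest homogeneous part of $f$, of degree
$k\geq3$. Let the real unit vector $e$ maximize $|f_k|$, so that
$\nabla f_k(e)=ce$ with $c\neq0$. Choose $\zeta\in\CC$ such that $\zeta$,
$\zeta^{k-2}$ and $\zeta^{k-1}$ are nonreal, and define real numbers $a$,
$b$ by $c\zeta^{k-1}=a\zeta-b$. Then $a\neq0$. Regard $e$ also as a tangent
vector at $x_0$, and put
\[ p_s=p+as^{k-2}x_0+bs^{k-1}e,\qquad s>0. \]
On $X$ we have $(x_0,x)=1-\frac12(x-x_0,x-x_0)$. Consequently, as $s\to0$,
the functions $s^{-k}\bigl(h_{p_s}(su,s^{k/2}w)-h_{p_s}(x_0)\bigr)$
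converge, locally uniformly in the complex variables $(u,w)$, to
\[ f_k(u)-\frac a2(u,u)+b(e,u)+Q(w). \]
The limit has the nonreal critical point $(\zeta e,0)$. The Hessian in $u$
there has eigenvalues $\zeta^{k-2}\mu-a$ with $\mu$ real, so it is
nondegenerate. Hence $h_{p_s}|X$ has a nonreal nondegenerate critical point
for small $s$, contrary to~(\ref{eq:real}). \EPf

\subsection{Tautness implies integrality}

Assume now that $M$ is taut.

\begin{lem}\label{lem:null}
The focal set has codimension at least two in $V$. There is a null
hypersurface $\Delta$ such that $\pi:N\to V_{\CC}$ is a finite unramified
covering over $V_{\CC}\setminus\Delta$.
\end{lem}

\Pf By Theorem~\ref{thm:ow}, every real point of $D$ lies on a submanifold
of $D$ of positive dimension on which $\pi$ is constant. By
Lemma~\ref{lem:normal}(a), the general fiber of $\pi$ on each component of
$D$ has positive dimension. So $\pi(D)$ has codimension at least two, and
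this gives the first assertion.

Let $\Delta$ be the union of the images of the polar divisors of $z$ on
$Y$. It is null by Lemma~\ref{lem:normal}(b). Over
$V_{\CC}\setminus\Delta$ the map $z$ is regular, because $Y$ is normal.
As $N$ is closed, it defines there an inverse to the natural map $N\to Y$.
Thus $\pi$ is finite over $V_{\CC}\setminus\Delta$, and the preimage of
this set cannot meet $D$. \EPf

\medskip

In particular, the nonfocal points of any ball form a connected set, and
all local branches of $\lambda$ are admissible.

Let $p_0\in V$, let $C$ be a critical manifold of $h_{p_0}|M$, and let
$\mathcal U$ be a small tubular neighborhood of $C$ in $M$. For $j\geq1$
and nonfocal $p$ near $p_0$, put
\[ S(p)=\sum_x h_p(x)^j, \]
where $x$ runs over the critical points of $h_p$ in $\mathcal U$.

\begin{prop}\label{prop:analytic}
$S$ extends to an analytic function near $p_0$.
\end{prop}

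Let us first see how this completes the proof of Theorem~\ref{thm:main}.
Take $p_0=0$ and $C=M$. The power sums of the critical values are
homogeneous and analytic at the origin, so they are polynomials. By
Newton's identities, $\prod_x(t-h_p(x))$ is a polynomial in $(t,p)$, monic
of degree $\beta(M)$ in $t$. It has $\sigma(p)$ as a root, which
proves~(b). Its roots are values of $\lambda$, and they are distinct for
general $p$ since their gradients are. It therefore equals $P$, and the
assertion about the degree follows.

\medskip

\textit{Proof of Proposition~\ref{prop:analytic}.}
We argue by induction on $m=\dim C$, for all $p_0$ at once. For $m=0$ use
the implicit function theorem. Let $m\geq1$. Write the affine hull of $C$
as $c+U$, with $c\perp U$. Then $C-c$ lies in a sphere centered at the
origin of $U$, so $m\leq\dim U-1$.

For $p$ near $p_0$, the restriction of $h_p$ to the fiber of $\mathcal U$
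over $y\in C$ has a unique critical point $x(p,y)$, which depends
analytically on $(p,y)$. Put $f_p(y)=h_p(x(p,y))$. The critical points of
$h_p$ in $\mathcal U$ correspond to those of $f_p$ on $C$, with the same
nullities. The function $f_{p_0}$ is constant, and
\begin{equation}\label{eq:first}
f_{p_0+sq}=f_{p_0}+s\,h_q|C+O(s^2).
\end{equation}

\subsubsection{The case $m=\dim U-1$}
Here $C$ is a round sphere. Apply the Morse-Bott inequalities near each
critical manifold of $h_{p_0}$ and compare their sum with
Theorem~\ref{thm:ow}. All of them must be equalities, so the critical set
of $f_p$ has total Betti number two. Thus $f_p$ is either constant or has
exactly two critical points.

By~(\ref{eq:first}), the equation $\int_Cf_p(y)(y-c)\,dy=0$ defines near
$p_0$ an analytic graph $F$ over $U^\perp$. We claim that $f_p$ is constant
for $p\in F$ near $p_0$. Fix a small closed ball about the origin in $U$,
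and then a sufficiently small $u'\in U^\perp$. If $f_{p_0+u'+u}$ were
nonconstant for all $u$ in the ball, its maximum point would give a
continuous map from the ball to $C$. By~(\ref{eq:first}), this map would
have degree one on the boundary, which is impossible. A point $p$ with
$f_p$ constant lies on $F$, so the claim follows.

Let $\kappa(p')$ be the constant value of $f_{p'}$ for $p'\in F$. Give
$\R\times V$ the Lorentz form $(p,p)-t^2$, and let
$\hat F=\{(\kappa(p'),p'):p'\in F\}$. It has codimension $m+2$.
By~(\ref{eq:grad}), the null vectors $(1,x(p',y))$, $y\in C$, are normal to
$\hat F$. The normal spaces are therefore Lorentzian, and the tangent
spaces are spacelike. Each point near $(\kappa(p_0),p_0)$ is uniquely the
sum of a nearby point of $\hat F$ and a small normal vector. Let
$\Phi(t,p)$ be the Lorentz square of that vector. This is an analytic
function. The normal component of $(1,0)$ is timelike, so
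$\Phi(\cdot,p_0)$ vanishes to order exactly two at $\kappa(p_0)$.
By Weierstrass preparation, $\Phi$ is a unit times $t^2+a(p)t+b(p)$, with
$a$ and $b$ analytic.

For small $\tau$, consider the map
\[ (p',y,\tau)\longmapsto(x,p)=\bigl(x(p',y),\,p'+\tau x(p',y)\bigr) \]
from $F\times C\times\R$ to the real normal bundle of $M$. It satisfies
\[ (h_p(x),p)=(\kappa(p'),p')+\tau(1,x). \]
Hence it is injective, and $\Phi(h_p(x),p)=0$ on its image. Both manifolds
have dimension $\dim V$, so by invariance of domain the image is a
neighborhood of $C\times\{p_0\}$. For nonfocal $p$ near $p_0$, the two
distinct critical values of $f_p$ are thus the roots of
$t^2+a(p)t+b(p)$. So $S$ is a polynomial in $a$ and $b$.

\subsubsection{The case $m\leq\dim U-2$}
If $h_q|C$ is a Morse function, then~(\ref{eq:first}) and the implicit
function theorem give a convergent expansion
\begin{equation}\label{eq:series}
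g(s,q):=S(p_0+sq)=\sum_{k\geq0}S_k(q)s^k,
\end{equation}
analytic in $q$, with $S_k$ positively homogeneous of degree $k$. We will
show that the $S_k$ are polynomials.

\smallskip

\emph{Step 1. The $S_k$ extend holomorphically to the connected open set}
\[ \mathcal D=\{q\in V_{\CC}:|\im q|<|(\re q)_U|\}, \]
\emph{where the subscript denotes orthogonal projection onto $U$.}

Let $q$ range over a compact subset of $V\setminus U^\perp$.
By~(\ref{eq:first}), $f_{p_0+sq}$ is nonconstant for all small $s>0$. Its
critical manifolds then have dimension less than $m$. By induction, $S$
extends analytically near $p_0+sq$. Now apply Proposition~\ref{prop:hull}
to the balls $p_0+sB$, where $B$ is a ball with closure in
$V\setminus U^\perp$. The extensions agree, as their domains are convex
and invariant under conjugation. So, on any relatively compact open subset
of $\mathcal D$, the function $g(s,\cdot)$ is defined and holomorphic for
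all small $s>0$.

Let $E$ be the set of $q_0\in\mathcal D$ such that $g$ extends
holomorphically to a neighborhood of $(0,q_0)$. It is open, and it is
nonempty by~(\ref{eq:series}). Let $\Delta_0$ be the tangent cone of
$\Delta$ at $p_0$, and let $B$ now be a complex ball with closure in
$\mathcal D\setminus\Delta_0$. Then $p_0+sq\notin\Delta$ for $q\in B$ and
small complex $s\neq0$. By admissibility, $g$ continues along all paths in
the product of a punctured disc with $B$. If $B$ meets $E$, the identity
theorem shows that the continuation is single-valued and has no negative
powers of $s$; hence $B\subset E$. By connectedness,
$E\supset\mathcal D\setminus\Delta_0$. Finally, each point of
$\mathcal D\cap\Delta_0$ is the center of a small affine disc in
$\mathcal D$ whose boundary misses $\Delta_0$. Cauchy's formula on this
disc and its translates extends $g$ near that point. So $E=\mathcal D$.

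\smallskip

Write $q=u+u'$ with $u\in U_{\CC}$ and $u'\in U^\perp_{\CC}$, and expand
$S_k=\sum_\alpha S_{k\alpha}(u)u'^\alpha$ at $u'=0$. Each $S_{k\alpha}$ is
holomorphic on $\{|\im u|<|\re u|\}$ and positively homogeneous of degree
$l=k-|\alpha|$. Let $\mathcal Q\subset U_{\CC}$ be the cone $(u,u)=0$.
It is irreducible, since $\dim U\geq3$.

\smallskip

\emph{Step 2. There is a Zariski open set $W\subset U_{\CC}$ meeting
$\mathcal Q$ such that the germ of $S_{k\alpha}$ at a general real point
continues along all paths in $W$.}

Form $\tilde C$, $N'$, $D'$ and $Y'$ as in Section~2 for the submanifold
$C-c$ of $U$. The variety $c+\tilde C$ consists of critical points of
$h_{p_0}|X$. Choose $C^\circ$ so small that the Hessian of $h_{p_0}|X$ is
nondegenerate transversally to $c+C^\circ$. At each
$(z,u)\in N'\setminus D'$, the argument which gave~(\ref{eq:series})
applies holomorphically. It yields a unique holomorphic family of critical
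points of $h_{p_0+s(u+u')}|X$ issuing from $c+z$. The Taylor coefficients
in $(s,u')$ of the $j$th power of the critical value are holomorphic
functions $R_{k\alpha}$ on $N'\setminus D'$. Near a general real point,
$S_{k\alpha}$ is the sum of $R_{k\alpha}$ over some of the sheets of $\pi$.

By Zariski's main theorem, $N'\setminus D'$ is an open subset of $Y'$.
Let $W$ be obtained from $U_{\CC}$ by removing the image of the complement
of this subset. Then $N'\setminus D'$ is an unramified covering over $W$,
and it remains to show that $W$ meets $\mathcal Q$.

If it does not, there is a prime divisor $B\subset Y'$, disjoint from
$N'\setminus D'$, with $\pi(B)=\mathcal Q$. Suppose first that $z$ has a
pole along $B$. The normal to $\mathcal Q$ at $u$ is $u$ itself. So, by
Lemma~\ref{lem:normal}(b), all points of the projective quadric
$\mathbf P(\mathcal Q)$ are points at infinity of $\tilde C$. This gives
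$\dim U-2\leq m-1$, contrary to our assumption.

Thus $z$ is regular at the general point of $B$. Let $B'$ be the closure
of the image of $B$ in $\overline{N'}\subset U_{\CC}\times U_{\CC}$. It is
an irreducible hypersurface of $\overline{N'}$ which dominates
$\mathcal Q$ and does not meet $N'\setminus D'$. It is not the closure of a
component of $D'$, by Lemma~\ref{lem:normal}(a), because
$\mathcal Q\cap U=\{0\}$. So it is a component of the part of
$\overline{N'}$ lying over $\tilde C\setminus C^\circ$. It is then
invariant under the flow $(z,u)\mapsto(z,u+\tau z)$. But $(z,z)\neq0$, so
$u+\tau z$ cannot remain in $\mathcal Q$. This contradiction finishes
Step~2.

\smallskip

\emph{Step 3. Conclusion.}
The complex sphere $(u,u)=1$ is contained in $\{|\im u|<|\re u|\}$. Hence
$r^lS_{k\alpha}(u/r)$ continues $S_{k\alpha}$ to the connected double cover
$\{r^2=(u,u)\neq0\}$ of $U_{\CC}\setminus\mathcal Q$. A small loop around
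$\mathcal Q$ at a smooth point in $W$ interchanges the two sheets. By
Step~2, it does not change the function. So $S_{k\alpha}$ is single-valued
on $U_{\CC}\setminus\mathcal Q$ and extends across the general point of
$\mathcal Q$. By Hartogs' theorem it is entire. Being homogeneous, it is a
polynomial of degree $l$, and it vanishes if $l<0$. Thus $S_k$ is a
homogeneous polynomial of degree $k$.

By Cauchy's estimates for~(\ref{eq:series}), there is a constant $L$ with
$|S_k|\leq L^{k+1}$ on some complex ball. Since $S_k$ has degree $k$, the
same holds on the unit ball with a larger $L$. So $\sum_kS_k(p-p_0)$
converges on a ball about $p_0$. It equals $S$ on a nonempty open set of
nonfocal points of this ball, and hence on all of them, as they form a
connected set. \EPf

\subsection{Taut representations}

\textit{Proof of Theorem~\ref{thm:rep}.}
An equation in $(p,v)$ specializes to each orbit, so the condition is
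sufficient by Theorem~\ref{thm:main}.

Conversely, suppose the representation is taut, and let $p$ and $v$ lie on
principal orbits. If $kv$ is a critical point of $h_p|Kv$, then each of
$p$ and $kv$ is normal to the orbit of the other. Their slice
representations are trivial, so $K_p=K_{kv}$. Therefore $kv\mapsto k^{-1}p$
is a bijection from the critical set of $h_p|Kv$ to that of $h_v|Kp$, and
it preserves critical values. Call $(p,v)$ general if these sets are
finite. The $j$th power sum of the critical values then satisfies
$T_j(p,v)=T_j(v,p)$.

For fixed $v$, we have proved that $T_j(\cdot,v)$ is a homogeneous
polynomial of degree $j$. Choose points $p_a$ on principal orbits and
polynomials $\ell_a$ such that $f=\sum_af(p_a)\ell_a$ for every such
polynomial $f$. On a dense set of pairs we obtain
\[ T_j(p,v)=\sum_a\ell_a(p)\,T_j(v,p_a), \]
and the right hand side is a polynomial in $(p,v)$. Newton's identities
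give a monic equation for $\max_k(p,kv)$ on a dense set, and by continuity
it holds everywhere. \EPf

\subsection{Constant principal curvatures and polarity}

\textit{Proof of Theorem~\ref{thm:polar}.}
In both parts, the integrality hypothesis implies that $M$ is taut. Let
$\xi\in\nu$, let $A_\xi u=\tau u$, and put $p=\xi+\tau v$. By
Theorem~\ref{thm:ow}, $u$ is tangent to the critical manifold $C$ of $h_p$
through $v$.

(a) Regard $\tr A^j$ as a $K$-invariant function on the normal bundle.
By integrality it takes finitely many values on $C\times\{p\}$, so it is
constant there. The constant normal field $p$ is parallel along $C$. Hence
the derivative of each $\tr A^j$ under parallel transport in the direction
$u$ vanishes at $p$. The position vector is a parallel normal field and
$A_p=A_\xi-\tau$, so the same holds at $\xi$. The eigenvectors $u$ span
$T_vM$, and therefore $M$ has constant principal curvatures.

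Conversely, such an $M$ is a leaf of an isoparametric foliation of its
affine hull~\cite{HOT}, and so it is taut~\cite{HPT}. Thus $(v,\xi)$ is
integral. For the shape operators we may assume that the affine hull is
$V$. We use the standard structure theory~\cite[Chapter~6]{PT}. Each normal
vector $\xi$ at a point of $M$ lies in a section through that point. After
identifying this section with a fixed one, the eigenvalues of $A_\xi$ are
the values at $\xi$ of linear forms from a fixed finite set invariant under
the Coxeter group. The invariant polynomials of that group extend to
polynomials on $V$ which are constant on the leaves. So the eigenvalues
satisfy one monic equation over $\R[V]$ on the whole normal bundle.
Averaging it over $K$ shows that they, and hence the functions
$\tr A_\xi^j$, are integral over $R$.

(b) If all linear functions are integral, then $Kp\cap\nu$ is finite. The
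critical set $\{kv:k^{-1}p\in\nu\}$ of $h_p$ is then a finite union of
$K_p$-orbits. So $u=Hv$ for some $H\in\mathfrak k$ with $Hp=0$, and
$H\xi=-\tau u$ is orthogonal to $\nu$. These elements $H$, together with
$\mathfrak k_v$, span $\mathfrak k$. Also $\mathfrak k_v\xi=0$, since $M$
is principal. Thus $\mathfrak k\xi\perp\nu$ for every $\xi\in\nu$, and
$\nu$ is a section. The converse is the Chevalley restriction theorem for
polar representations: $R=\R[\nu]^\Gamma$ for a finite group
$\Gamma$~\cite{DK}. \EPf

\medskip

We close with some known cases, to show how Theorem~\ref{thm:main} is used.

\begin{exs}
\rm (i) Let $\mathfrak t$ be the Lie algebra of a maximal torus. Suppose
that for each $H\in i\mathfrak t$ there is $H'\in\mathfrak t_{\CC}$ such
that $\chi(H')=1$ for all weights $\chi$ of $V_{\CC}$ with $\chi(H)>0$.
Finitely many $H'$ suffice. Up to $K$, any point of $X$ has the form
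$z=e^Hx$ with $x\in M$. The vector $z-H'z=e^H(1-H')x$ involves only weights
with $\chi(H)\leq0$, so it is bounded. By~(d), the representation is taut.
This covers all multiples of the vector representations of
$\mathbf{SO}(n)$, $\mathbf U(n)$ and $\mathbf{Sp}(n)$.

(ii) Up to orbit equivalence, the three exceptional families of~\cite{GT3}
have as Luna-Richardson reduction a finite extension $\Gamma$ of the scalar
circle acting on $\CC^2$~\cite{St,GT2}. There the support function is a
root of
$\prod_{\gamma\in\Gamma/\Gamma^0}(t^2-|\langle p,\gamma v\rangle|^2)$,
where $\langle\cdot,\cdot\rangle$ is the Hermitian product. The
coefficients extend to invariants on $V\times V$~\cite{LR}, so
Theorem~\ref{thm:rep} applies.

(iii) By~(c), $M$ is not taut if some $\xi\in\nu_{\CC}$ with $(v,\xi)\neq0$
annihilates all homogeneous invariants of positive degree. Consider
$\mathbf{SU}(n)$ acting on $n$ copies of $\CC^n$, with $v$ proportional to
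the identity matrix. Then $V_{\CC}$ consists of pairs of matrices $(A,B)$,
and the invariants are generated by $\det A$, $\det B$ and the entries of
$BA$. The normal vectors are the pairs $(S+bI,S-bI)$, and $(v,\xi)$ is
proportional to $\tr S$. Taking $S=\mathrm{diag}(1,\ldots,1,-1)$ and $b=1$
shows that the orbit is not taut for $n\geq3$.

(iv) The invariants of $\mathbf G_2$ on three copies of
$\R^7=\R\oplus\CC^3$ are generated by the inner products and the invariant
$3$-form~\cite{Sch}. We may take the latter to restrict to
$\im(dz_1\wedge dz_2\wedge dz_3)$ on $\CC^3$. Let $J$ be the complex
structure of $\CC^3$, and let $v$ be proportional to $(e_1,e_2,e_3)$.
Differentiating the invariants shows that $\xi=(a_je_j+Je_j)_{j=1}^3$ is
normal for all $a_j$. For $a=(i,i,-i)$ all the generators vanish at $\xi$,
while $(v,\xi)\neq0$. So this orbit is not taut.
\end{exs}

\begin{thebibliography}{DHOST16}

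\bibitem[BD17]{BD}
A.~Bik and J.~Draisma, \emph{A note on ED degrees of group-stable
subvarieties in polar representations}, arXiv:1708.07696.

\bibitem[BS58]{BS}
R.~Bott and H.~Samelson, \emph{Applications of the theory of Morse to
symmetric spaces}, Amer. J. Math. \textbf{80} (1958), 964--1029.

\bibitem[Chi11]{Chi}
Q.-S. Chi, \emph{Taut submanifolds are algebraic}, arXiv:1102.1704.

\bibitem[CW72]{CW}
S.~Carter and A.~West, \emph{Tight and taut immersions}, Proc. London Math.
Soc. \textbf{25} (1972), 701--720.

\bibitem[DHOST16]{DHOST}
J.~Draisma, E.~Horobe\c t, G.~Ottaviani, B.~Sturmfels, and R.~R. Thomas,
\emph{The Euclidean distance degree of an algebraic variety}, Found.
Comput. Math. \textbf{16} (2016), 99--149.

\bibitem[DK85]{DK}
J.~Dadok and V.~Kac, \emph{Polar representations}, J. Algebra \textbf{92}
(1985), 504--524.

\bibitem[Gor04]{G1}
C.~Gorodski, \emph{Taut representations of compact simple Lie groups},
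arXiv:math/0404269.

\bibitem[Gor06]{G2}
C.~Gorodski, \emph{Taut submanifolds}, arXiv:math/0606347.

\bibitem[Gri98]{Gr}
M.~Grinberg, \emph{A generalization of Springer theory using nearby
cycles}, Represent. Theory \textbf{2} (1998), 410--431.

\bibitem[GT02]{GT2}
C.~Gorodski and G.~Thorbergsson, \emph{Cycles of Bott-Samelson type for
taut representations}, Ann. Global Anal. Geom. \textbf{21} (2002),
287--302.

\bibitem[GT03]{GT3}
C.~Gorodski and G.~Thorbergsson, \emph{The classification of taut
irreducible representations}, J. Reine Angew. Math. \textbf{555} (2003),
187--235.

\bibitem[HOT91]{HOT}
E.~Heintze, C.~Olmos, and G.~Thorbergsson, \emph{Submanifolds with constant
principal curvatures and normal holonomy groups}, Internat. J. Math.
\textbf{2} (1991), 167--175.

\bibitem[HPT88]{HPT}
W.-Y. Hsiang, R.~S. Palais, and C.-L. Terng, \emph{The topology of
isoparametric submanifolds}, J. Differential Geom. \textbf{27} (1988),
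423--460.

\bibitem[KN79]{KN}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation
spaces}, Algebraic geometry (Copenhagen, 1978), Lect. Notes in Math.,
no.~732, Springer-Verlag, 1979, pp.~233--243.

\bibitem[LR79]{LR}
D.~Luna and R.~W. Richardson, \emph{A generalization of the Chevalley
restriction theorem}, Duke Math. J. \textbf{46} (1979), 487--496.

\bibitem[OS18]{OS}
G.~Ottaviani and L.~Sodomaco, \emph{The distance function from a real
algebraic variety}, arXiv:1807.10390.

\bibitem[Oza86]{Oz}
T.~Ozawa, \emph{On the critical sets of distance functions to a taut
submanifold}, Math. Ann. \textbf{276} (1986), 91--96.

\bibitem[PT88]{PT}
R.~S. Palais and C.-L. Terng, \emph{Critical point theory and submanifold
geometry}, Lect. Notes in Math., no.~1353, Springer-Verlag, 1988.

\bibitem[Sch88]{Sch}
G.~W. Schwarz, \emph{Invariant theory of $G_2$ and $\mathrm{Spin}_7$},
Comment. Math. Helv. \textbf{63} (1988), 624--663.

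\bibitem[Str94]{St}
E.~Straume, \emph{On the invariant theory and geometry of compact linear
groups of cohomogeneity $\leq3$}, Differential Geom. Appl. \textbf{4}
(1994), 1--23.

\bibitem[Wie14]{W1}
S.~Wiesendorf, \emph{Taut submanifolds and foliations}, J. Differential
Geom. \textbf{96} (2014), 457--505.

\bibitem[Wie26]{W2}
S.~Wiesendorf, \emph{Analyticity and tautness of smooth Dupin
submanifolds}, arXiv:2610.04679.

\bibitem[Zer71]{Z}
M.~Zerner, \emph{Domaines d'holomorphie des fonctions v\'erifiant une
\'equation aux d\'eriv\'ees partielles}, C. R. Acad. Sci. Paris S\'er. A
\textbf{272} (1971), 1646--1648.

\end{thebibliography}

\end{document}
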